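\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\def\h{\mathfrak{h}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\ii{\mathrm{i}}
\def\OB{\mathcal{O}_B}
\def\OF{\mathcal{O}_F}
\def\Oq{\mathcal{O}_q}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{The highest weight categories of two elliptic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the highest weight representations, of arbitrary level, of the elliptic algebras attached to Belavin's R-matrix and to Felder's dynamical R-matrix. All parameters are complex numbers: $q$ is not a root of unity, and the elliptic moduli need not be generic. Using the Gauss decomposition of an L-operator with respect to the degree, we construct an action of $U_q(\widehat{\mathfrak{gl}}_n)$ on every nondegenerate module. This inverts the twist construction of Fr\o nsdal and of Jimbo, Konno, Odake and Shiraishi. It identifies Belavin's category, block by block, with category $\mathcal{O}$ for the quantum affine algebra, and Felder's category with category $\mathcal{O}$ in difference modules. After normalizing the difference module, we obtain the equivalence between the two elliptic highest weight categories that Etingof and Schiffmann expected in 1998.
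\end{abstract}

\section{Categories of highest weight representations}

\paragraph{}Three algebras are compared in this paper: the quantum affine algebra, the elliptic algebra of vertex type (\cite{FI1}, \cite{JKOS}), and the central extension of Felder's elliptic quantum group \cite{F}. Highest weight modules over the first give rise to modules over the other two (\cite{JKOS}, \cite{ES2}). Etingof and Schiffmann related certain finite-dimensional representations of the two elliptic algebras in \cite{ES1}, and expected that their highest weight modules would form equivalent categories (\cite[\S2]{ES2}). We obtain such an equivalence by showing that all these modules come from the quantum affine algebra (Theorems 1--3). The present section contains the definitions.

\paragraph{Notations:} throughout, $n\geq 2$, $\gamma\in\C\setminus\Q$, and $l\in\C$ is the level. The moduli $\tau_-$ and $\tau_+=\tau_--l\gamma$ lie in the upper half plane. We suppose that $\gamma\notin\Z+\tau_\pm\Z$, so that the elliptic R-matrices are defined. Put
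$$q^a=e^{-\ii\pi\gamma a},\qquad s_\pm=e^{2\ii\pi\tau_\pm/n},\qquad \xi=e^{2\ii\pi/n}.$$
Thus $s_+/s_-=q^{2l/n}$. Let $\h$ be the Cartan subalgebra of $\mathfrak{sl}_n$ and $Q\subset\h^*$ the root lattice. The basis vector $v_i\in\C^n$ has weight $\omega_i$, with $(\omega_i,\omega_j)=\delta_{ij}-\frac1n$, and $\lambda_i=(\lambda,\omega_i)$ for $\lambda\in\h^*$. We set $Av_i=\xi^{i-1}v_i$ and $Bv_i=v_{i-1}$, with indices modulo $n$. The weight on an $\h$-module $M$ is denoted by $h$, and the weights on two auxiliary copies of $\C^n$ by $h_1,h_2$. Finally, $q^{\pm h}=\sum_jE_{jj}\otimes q^{\pm(\omega_j,h)}$.

\paragraph{Series and block matrices:} let $M=\bigoplus_{d\geq0}M_d$, where each $M_d$ is finite-dimensional over a field $\K\supset\C$. An \emph{L-series} on $M$ is a series
$$L(\zeta)=\sum_{m\in\Z}\sum_{i,j}E_{ij}\otimes L^{ij}_{(m)}\,\zeta^m,\qquad L(\xi\zeta)=AL(\zeta)A^{-1},$$
with $\C$-linear modes $L^{ij}_{(m)}:M_d\to M_{d-m}$. Its coefficient of $\zeta^0$ is diagonal. We regard $L$ as a block matrix. The block $L[a,b]$ maps $\C^n\otimes M_b$ to $\C^n\otimes M_a$ and has degree $b-a$ in $\zeta$. So power series in $\zeta$ are upper triangular, and power series in $\zeta^{-1}$ are lower triangular.

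On $\C^n\otimes\C^n\otimes M$ we write $L_1=L_{13}(\zeta_1)$, $L_2=L_{23}(\zeta_2)$ and $x=\zeta_1/\zeta_2$. \emph{A prime denotes the exchange of the two copies of $\C^n$ together with $\zeta_1\leftrightarrow\zeta_2$.} The block $(L_1L_2)[a,b]$ is $\zeta_2^{b-a}$ times a Laurent series in $x$. Functions of $x$ are expanded at $x=0$ unless we say otherwise. Any block matrix can be multiplied on the left by a lower triangular one and on the right by an upper triangular one. We also use the ring $\cP$ of block matrices which are power series in $\zeta_1$ and $\zeta_2^{-1}$.

\subsection{Representations of the quantum affine algebra}

Write $[m]\in\{0,\ldots,n-1\}$ for the residue of $m$. In the principal gradation the trigonometric R-matrix is
$$r(x)=\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}\frac{q(1-x^n)E_{ii}\otimes E_{jj}+(1-q^2)x^{[i-j]}E_{ij}\otimes E_{ji}}{1-q^2x^n}.$$
It has weight zero and commutes with $B\otimes B$. Moreover $r'=r^{-1}$, and $r(1)$ is the permutation $P$. To allow for different scalar normalizations, fix a meromorphic function $f$ on $\C$ with $f(0)=1$ and put
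$$\hat r(x)=q^{\frac1n-1}f(x^n)\,r(x),\qquad r_0=\hat r(0)=q^{-(h_1,h_2)}.$$

\paragraph{The category $\Oq$:} an object is a graded space $M$ over $\C$ with a diagonalizable, degree preserving action of $\h$ and two L-series $\cL^\pm$ of weight zero. We require $\cL^\pm$ to be a power series in $\zeta^{\pm1}$ with constant term $q^{\mp h}$, and
\begin{equation}\label{E:trig}
r(x)\cL_1^\pm\cL_2^\pm=\cL_2^\pm\cL_1^\pm r(x),\qquad \hat r(x)\cL_1^+\cL_2^-=\cL_2^-\cL_1^+\hat r(q^{2l/n}x).
\end{equation}
These are the relations of $U_q(\widehat{\mathfrak{gl}}_n)$ at level $l$ (\cite{RS}, \cite{DF}). Here and below, morphisms are $\K$-linear maps of degree zero commuting with all the given operators. For $\nu\in\h^*$, let $\Oq[\nu]$ be the full subcategory of objects with weights in $\nu+Q$.

\subsection{Factorization of the elliptic R-matrices}

We treat Belavin's and Felder's algebras together, by means of the following data.
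\begin{itemize}
\item[(B)] Fix $k$ prime to $n$ and define $\psi\in\mathrm{End}(\h^*)$ by $\psi(\omega_i-\omega_{i+k})=\omega_i$. Put
$$\K=\C,\qquad g=B^{-k},\qquad C=1,\qquad J_0=q^{(\psi h_1,h_2)}.$$
\item[(F)] Let $\K$ be the field of meromorphic functions of $\lambda\in\h^*$ with periods $2n\omega_i$, and let $w_j=e^{2\ii\pi\lambda_j}$. Put
$$g=w(\lambda)=\mathrm{diag}(w_1,\ldots,w_n),\qquad C=r_0,\qquad J_0=1.$$
\end{itemize}
We have $\psi=(1-t)^{-1}$ for the orthogonal map $t:\omega_i\mapsto\omega_{i+k}$, so $\psi$ and its transpose add up to $1$. It follows that in both cases
\begin{equation}\label{E:J0}
J_0g_1C=g_1r_0J_0,\qquad r_0J_0J_0'=C,\qquad [J_0,g_1g_2]=0.
\end{equation}
The matrix $C=C'$ commutes with $g_1$, $g_2$ and all weight zero operators on $\C^n\otimes\C^n$.

\begin{lem}\label{L:diff}
Let $T$ multiply some of the spectral variables by $s$, where $0<|s|<1$. Let $\mathcal{K}=(\Gamma+\Gamma_1+\Gamma_2+\cdots)T$, where $\Gamma$ is constant and invertible, and $\Gamma_m$ has degree $\epsilon m$ in these variables for a fixed sign $\epsilon$. Suppose that no $s^m$ with $m\neq0$ is an eigenvalue of $\mathrm{Ad}\,\Gamma$. Then $\mathcal{K}X=X\Gamma T$ has a solution $X=1+X_1+\cdots$, and every solution $X_0+X_1+\cdots$ is determined by $X_0$.
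\end{lem}
\textbf{Proof:} the equation expresses $X_m\Gamma-s^{\epsilon m}\Gamma X_m$ through $X_0,\ldots,X_{m-1}$. $\square$

\paragraph{}The hypothesis holds each time we use the lemma, for the following reasons. In case (B), $\Gamma$ is conjugate to a matrix of finite order. In case (F), we work with $\K$-linear operators of total weight zero, $\Gamma$ is diagonal, and each eigenvalue of $\mathrm{Ad}\,\Gamma$ on such operators is either $1$ or a nonconstant function of $\lambda$. Our equations will have the form $\mathcal{K}X=X\Sigma$, where $X$ has a prescribed invertible constant term. They reduce to the lemma when $X$ is multiplied on the right by the inverse of that term.

Let $\tau$ be one of $\tau_\pm$, and put $s=e^{2\ii\pi\tau/n}$, $p=s^n$ and $\sigma=gT_s$, where $T_s$ is the substitution $\zeta\mapsto s\zeta$. By Lemma \ref{L:diff} there is a unique series $J(x)=J_0+O(x)$ satisfying the first of the equations
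\begin{equation}\label{E:J}
J\sigma_1C=\sigma_1\hat rJ,\qquad J\sigma_2C^{-1}=\hat r^{-1}\sigma_2J.
\end{equation}
By uniqueness $J$ commutes with $\sigma_1\sigma_2$, which gives the second equation. Also $J(\xi x)=A_1J(x)A_1^{-1}$ and $[J,C]=0$. As a solution of a regular $s$-difference equation, $J$ converges near $0$, and the equation continues it meromorphically to $\C$. Define
$$R(x)=(J')^{-1}\,r\,J.$$
The function $f$ only contributes the scalar factor $\prod_{m\geq1}f(p^mx^n)$ to $J$.

\begin{lem}\label{L:R}
Let $f=1$ and $x=e^{2\ii\pi z/n}$. In case (B), $R$ is Belavin's R-matrix. In case (F), $R$ is Felder's R-matrix in the principal gradation, up to a gauge transformation defined over $\K$.
\end{lem}
\textbf{Proof:} from the definition and (\ref{E:J}) we get $R'=R^{-1}$, $R(1)=P$ and
$$R(\xi x)=A_1R(x)A_1^{-1},\qquad \sigma_1R\sigma_1^{-1}=q^{2-\frac2n}C^2R.$$
The three factors of $R$ have at most simple poles, at $x^n=q^{-2}p^m$ with $m>0$, $m=0$ and $m<0$ respectively. In case (B) these properties characterize Belavin's matrix (\cite{Bel}; the case $k=1$ is the matrix of \cite[\S1.1]{ES1}).

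In case (F), let $\theta$ be the odd theta function of modulus $\tau$. For $1\leq i\neq j\leq n$ put $\lambda_{ij}=\lambda_i-\lambda_j+(i-j)\tau/n$ and $u_{ij}=s^{[j-i]}w_j/w_i$. The same properties show that the coefficient of $E_{ii}\otimes E_{ii}$ is $1$, and that the coefficient of $E_{ji}\otimes E_{ij}$ is
$$x^{j-i}\,\frac{\theta(z-\lambda_{ij})\theta(\gamma)}{\theta(\lambda_{ij})\theta(z-\gamma)}.$$
On the span of $v_i\otimes v_j$ and $v_j\otimes v_i$, equation (\ref{E:J}) is the basic hypergeometric system solved in \cite[\S3.2]{JKOS}. The connection formula given there shows that the coefficient of $E_{ii}\otimes E_{jj}$ is
$$\frac{(q^2u_{ij};p)_\infty(q^{-2}u_{ij};p)_\infty}{(u_{ij};p)_\infty^2}\,\frac{\theta(z)}{\theta(z-\gamma)}
=\frac{\eta_j(\lambda)\eta_i(\lambda-\gamma\omega_j)}{\eta_j(\lambda-\gamma\omega_i)\eta_i(\lambda)}\cdot\frac{\theta(\lambda_{ij}+\gamma)\theta(z)}{\theta(\lambda_{ij})\theta(z-\gamma)},$$
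where $\eta_i=\prod_{j\neq i}(q^{-2}u_{ij};p)_\infty^{-1}\prod_{j>i}e^{\ii\pi(\lambda_j-\lambda_i)}\in\K$. These are the coefficients of Felder's matrix (\cite[\S1.2]{ES1}), after the change of gradation, a translation of $\lambda$, and the gauge transformation by $\mathrm{diag}(\eta_i)$. $\square$

\paragraph{Remark:} this description of elliptic R-matrices as connection matrices is due to Frenkel and Reshetikhin \cite{FR}, Fr\o nsdal \cite{Fr}, and Jimbo, Konno, Odake and Shiraishi \cite{JKOS}.

\subsection{Representations of the elliptic algebras}

In case (B) put $\sigma^\pm=gT_{s_\pm}$. In case (F) we assume that $M$ has a diagonalizable, degree preserving $\h$-action, and we put $\sigma^+=w(\lambda)T_{s_+}$ and $\sigma^-=w(\lambda-\gamma h)T_{s_-}$. Let $J^\pm$ and $R^\pm$ be the matrices $J$ and $R$ built from $\sigma^\pm$.

\paragraph{The categories $\OB$ and $\OF$:} an object is a graded space $M$ over $\K$ with an L-series $L$. In case (F), $L$ must have weight zero and satisfy
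\begin{equation}\label{E:semi}
L^{ij}\varphi(\lambda)=\varphi(\lambda-\gamma\omega_j)L^{ij},\qquad\varphi\in\K.
\end{equation}
(So the dynamical shift operator is included in $L$.) We impose three conditions.
\begin{itemize}
\item[(a)] \emph{Poles.} The blocks of $\Lambda=J^-L_1L_2(J^+)^{-1}$ are Laurent polynomials.
\item[(b)] \emph{Exchange relation.} We have $R^-(x)L_1L_2=L_2L_1R^+(x)$ as meromorphic functions. Equivalently, $r\Lambda=\Lambda'r$.
\item[(c)] \emph{Nondegeneracy.} If $v\neq0$ is killed by all modes $L^{ij}_{(m)}$ with $m>0$, then $L^{jj}_{(0)}v\neq0$ for every $j$.
\end{itemize}
A \emph{highest weight module} is a pair $(M,L)$ satisfying (a) and (b) which is generated by a vector $v$ spanning $M_0$, with $L^{jj}_{(0)}v=\chi_jv$ and all $\chi_j\neq0$. We call $\chi=(\chi_j)$ its highest weight. By Proposition \ref{P:pivot} below, such a module satisfies (c).

\paragraph{Remark:} for $n=2$, conditions (a) and (b) are, up to conventions, the defining relations of Foda, Iohara, Jimbo, Kedem, Miwa and Yan, in the form of \cite[\S3.2]{FI2}. Condition (a) specifies where the exchange relation is expanded. Indeed, let $\varrho=\max(|q|^2,|q|^{-2})$ and suppose that $J^\pm$ are holomorphic and invertible for $|x^n|\leq\varrho$. This holds for small $s_\pm$, and for all $s_\pm$ if $\gamma$ is real and $f=1$. Given (b), condition (a) then just says that $L_1L_2$ converges in a neighbourhood of $0<|x^n|\leq\varrho$. For in that case $\Lambda$ is holomorphic there, and $r^{-1}\Lambda'r$ is holomorphic for $\varrho<|x^n|<\infty$.

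The definition in \cite{ES2} does not restrict the poles, but some restriction is needed. Otherwise one could multiply $L$ by a free boson vertex operator with any rational contraction $\varphi(x^n)=\varphi(x^{-n})$, $\varphi(0)=1$, and a simple module would not be determined by its highest weight. Unlike \cite{ES2}, we also keep the moduli fixed.

\section{The functors $\mathcal{H}:\Oq\to\OB$ and $\mathcal{F}:\Oq^\nabla\to\OF$}

\paragraph{}Let $\Oq^\nabla$ be the following category. An object is defined as for $\Oq$, but over the field $\K$ of case (F). It carries in addition commuting additive bijections $\nabla_1,\ldots,\nabla_n$ which preserve degree and weight, commute with the modes of $\cL^\pm$, and satisfy $\nabla_j\varphi(\lambda)=\varphi(\lambda-\gamma\omega_j)\nabla_j$.

\subsection{Difference operators attached to $\cL^\pm$}

In this subsection $\cL^\pm$ (and the $\nabla_j$ in case (F)) have all the properties listed above, except possibly (\ref{E:trig}). Define
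\begin{equation}\label{E:dict}
\begin{aligned}
\text{(B)}\quad&D^\pm=\sum_jE_{jj}\otimes q^{\mp(\psi h,\omega_j)},&&K^\pm=\cL^\pm\sigma^\pm;\\
\text{(F)}\quad&D^+=q^{-h}\sum_jE_{jj}\otimes\nabla_j,&&K^+=q^{2-\frac2n}q^h\cL^+w(\lambda)T_{s_+},\\
&D^-=1,&&K^-=q^h\cL^-w(\lambda)T_{s_-},
\end{aligned}
\end{equation}
and
$$\cS^\pm=K_1^\pm C^{-1}K_2^\pm C^{-1},\qquad \cA=K_1^+C^{-1}\hat r,\qquad \cB=\hat r^{-1}K_2^-C^{-1}.$$

\begin{lem}\label{L:dict}
The constant term of $K^\pm$ is $D^\pm\sigma^\pm(D^\pm)^{-1}$. For $K=K^+$ and for $K=K^-$,
\begin{equation}\label{E:W}
D_2^+J_0'K_1=r_0^{-1}K_1C^{-1}D_2^+J_0',\qquad D_2^-J_0K_1=K_1C^{-1}r_0D_2^-J_0.
\end{equation}
The relations (\ref{E:trig}) are equivalent to
\begin{equation}\label{E:flat}
r\cS^\pm=(\cS^\pm)'r,\qquad \cA\cB=\cB\cA.
\end{equation}
\end{lem}
\textbf{Proof:} the first assertion is read off from (\ref{E:dict}).

In case (B), $D_2^-J_0=q^{(\psi(h+h_1),h_2)}$ commutes with $\cL_1^\pm$, and $D_2^+J_0'=r_0^{-1}(D_2^-J_0)^{-1}$. So (\ref{E:W}) follows from (\ref{E:J0}). In case (F), the second identity of (\ref{E:W}) is trivial. The first holds because $q^{-(h,h_2)}C=q^{-(h+h_1,h_2)}$ commutes with $K_1$, while conjugation by $(\sum_jE_{jj}\otimes\nabla_j)_2$ sends $K_1$ to $K_1C^{-2}$.

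Finally, (\ref{E:flat}) says that $\hat rK_1^\epsilon C^{-1}K_2^{\epsilon'}=K_2^{\epsilon'}C^{-1}K_1^\epsilon\hat r$ for $(\epsilon,\epsilon')=(+,+),(-,-),(+,-)$. Up to a scalar,
$$K_1^\epsilon C^{-1}K_2^{\epsilon'}=\Xi\,\cL_1^\epsilon\cL_2^{\epsilon'}g_1g_2\,(T_{s_\epsilon})_1(T_{s_{\epsilon'}})_2,$$
with $\Xi=1$ in case (B) and $\Xi=C^{-1}q^{(h,h_1+h_2)}$ in case (F). Both $\Xi=\Xi'$ and $g_1g_2$ commute with $r$, so we recover (\ref{E:trig}). $\square$

\paragraph{}By Lemma \ref{L:diff} there is a unique power series $F^\pm$ in $\zeta^{\pm1}$ with constant term $D^\pm$ such that $K^\pm F^\pm=F^\pm\sigma^\pm$. We set
\begin{equation}\label{E:L}
L=(F^-)^{-1}F^+.
\end{equation}
By uniqueness $F^\pm$ are L-series, and hence so is $L$. In case (F) these series have weight zero, $F^-$ is $\K$-linear, and $F^+$ and $L$ satisfy (\ref{E:semi}). Since $w(\lambda+\gamma h_2)_1=w(\lambda)_1r_0^2$, we have in both cases
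\begin{equation}\label{E:S}
\begin{aligned}
F_2^+\sigma_1^+C^2&=\sigma_1^+F_2^+,&\qquad F_1^+\sigma_2^-&=\sigma_2^-C^{-2}F_1^+,\\
[F_2^-,\sigma_1^+]&=0,&[F_1^-,\sigma_2^-C^{-2}]&=0.
\end{aligned}
\end{equation}
The next lemma will serve for the functors and for their inverses.

\begin{lem}\label{L:Z}
Let $Y^\pm$ be invertible power series in $\zeta_1^{\pm1},\zeta_2^{\pm1}$ such that
\begin{equation}\label{E:Y}
rY^\pm=(Y^\pm)'r,\qquad K_1^\pm C^{-1}(Y^\pm)'=Y^\pm\sigma_1^\pm C^{\pm1}.
\end{equation}
Put $G^+=Y^+J^+(F_2^+)^{-1}$ and $G^-=Y^-J^-(F_1^-)^{-1}$. Then
\begin{equation}\label{E:G}
\cA G^+=G^+\sigma_1^+,\qquad \cB G^-=G^-\sigma_2^-C^{-2}.
\end{equation}
If moreover $G^\pm\in\cP$, then $Z^+=G^+F_2^-$ and $Z^-=G^-F_1^+$ satisfy
\begin{equation}\label{E:Z}
\cA Z^+=Z^+\sigma_1^+,\qquad \cB Z^-=Z^-\sigma_2^-,\qquad \Lambda=(Y^-)^{-1}Z^-(Z^+)^{-1}Y^+.
\end{equation}
\end{lem}
\textbf{Proof:} using (\ref{E:S}), (\ref{E:J}) and (\ref{E:Y}) in turn, we find
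\begin{align*}
G^+\sigma_1^+&=Y^+\sigma_1^+C\hat rJ^+(F_2^+)^{-1}=K_1^+C^{-1}\hat rG^+,\\
G^-\sigma_2^-C^{-2}&=Y^-\hat r^{-1}\sigma_2^-C^{-1}J^-(F_1^-)^{-1}=\hat r^{-1}K_2^-C^{-1}G^-.
\end{align*}
The first two equations of (\ref{E:Z}) now follow from (\ref{E:S}). For the third, substitute (\ref{E:L}) in the definition of $\Lambda$. $\square$

\subsection{Construction of the functors}

\begin{prop}\label{P:forward}
Formula (\ref{E:L}), with the identity on morphisms, defines functors $\mathcal{H}:\Oq\to\OB$ and $\mathcal{F}:\Oq^\nabla\to\OF$.
\end{prop}
\textbf{Proof:} by (\ref{E:S}), the operators $D_1^\pm D_2^\pm$ satisfy the degree zero part of (\ref{E:Y}). Hence Lemma \ref{L:diff} gives unique power series $Y^\pm$ with these constant terms such that
\begin{equation}\label{E:Ydef}
\cS^\pm Y^\pm=Y^\pm\sigma_1^\pm\sigma_2^\pm C^{\pm2}.
\end{equation}
The series $r^{-1}(Y^\pm)'r$ solves this equation by (\ref{E:flat}). So does $K_1^\pm C^{-1}(Y^\pm)'(\sigma_1^\pm C^{\pm1})^{-1}$, because $\cS^\pm K_1^\pm C^{-1}=K_1^\pm C^{-1}(\cS^\pm)'$. Both have the same term of total degree zero as $Y^\pm$. This proves (\ref{E:Y}).

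Next, (\ref{E:W}), (\ref{E:J0}) and (\ref{E:S}) give
\begin{align*}
\cS^+|_{\zeta_1=0}\,D_1^+J_0F_2^+&=D_1^+J_0\sigma_1^+K_2^+F_2^+=D_1^+J_0F_2^+\,\sigma_1^+\sigma_2^+C^2,\\
\cS^-|_{\zeta_2=\infty}\,D_2^-J_0F_1^-&=D_2^-J_0K_1^-\sigma_2^-C^{-2}F_1^-=D_2^-J_0F_1^-\,\sigma_1^-\sigma_2^-C^{-2}.
\end{align*}
By uniqueness, $Y^+|_{\zeta_1=0}=D_1^+J_0F_2^+J_0^{-1}$ and $Y^-|_{\zeta_2=\infty}=D_2^-J_0F_1^-J_0^{-1}$. Therefore
$$G^+|_{\zeta_1=0}=D_1^+J_0,\qquad G^-|_{\zeta_2=\infty}=D_2^-J_0.$$
These initial values are constant, and the coefficients of $\cA$ and $\cB$ lie in $\cP$. Solving (\ref{E:G}) recursively, we see that $G^\pm\in\cP$.

Let us show that $Z^+=Z^-$. Since $\cA$ and $\cB$ commute, $\cB Z^+(\sigma_2^-)^{-1}$ solves $\cA X=X\sigma_1^+$. By (\ref{E:W}), its value at $\zeta_1=0$ is $D_1^+J_0F_2^-$, which is that of $Z^+$. Hence $\cB Z^+=Z^+\sigma_2^-$. Thus $Z^+$ and $Z^-$ solve the same equation in $\zeta_2$, and it suffices to compare them at $\zeta_2=\infty$. There $Z^-=D_2^-J_0F_1^+$, which by (\ref{E:W}) solves $\cA|_{\zeta_2=\infty}X=X\sigma_1^+$. So does $Z^+|_{\zeta_2=\infty}$, and the constant terms agree.

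We conclude that $\Lambda=(Y^-)^{-1}Y^+$. Each block of this product is a finite sum of Laurent polynomials, which gives (a). Condition (b) follows from (\ref{E:Y}).

If $v$ is killed by the positive modes, then for $u\in\C^n$ the series $F^+(u\otimes v)=F^-L(u\otimes v)$ has neither positive nor negative powers of $\zeta$. Its constant term gives $D^+(u\otimes v)=D^-L_{(0)}(u\otimes v)$, which proves (c). Finally, the recursion for $F^\pm$ is compatible with morphisms. $\square$

\paragraph{Remark:} the series $F^\pm$ play the role of the twists of \cite{Fr} and \cite{JKOS}, and of the fusion matrices of \cite{ES2}. In \cite{JKOS} the twist is a formal series in the elliptic nome, and in \cite{ES2} the modulus is generic. Proposition \ref{P:forward} is a version of these constructions for all numerical moduli. The remaining sections prove the converse.

\section{The Gauss decomposition of an L-operator}

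\paragraph{}In this section $(M,L)$ is any pair satisfying (a) and (b). We perform Gauss elimination on the block matrix $L$, in order of increasing degree. Fix $d\geq0$ and suppose that the pivots in degrees $<d$ are invertible. The truncation of $L$ to $M_{\leq d}$ then factors uniquely as
\begin{equation}\label{E:Gauss}
L=(U^-)^{-1}DU^+,
\end{equation}
with $U^+$ upper unipotent, $U^-$ lower unipotent and $D$ block diagonal. The last pivot $D[d,d]$ is not yet known to be invertible. Nevertheless $D_2^{-1}XD_2$ makes sense as a unipotent matrix if $X$ is upper unipotent, since its off-diagonal blocks involve only inverses of earlier pivots. The same holds for $D_2XD_2^{-1}$ if $X$ is lower unipotent.

By uniqueness, the factors in (\ref{E:Gauss}) are L-series. In particular $D=\sum_jE_{jj}\otimes D^{jj}$. In case (F) they have weight zero, $U^-$ is $\K$-linear, and $D$ and $DU^+$ satisfy (\ref{E:semi}). So in both cases
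\begin{equation}\label{E:SU}
[U_2^+,\sigma_1^+C^2]=0,\qquad[U_1^-,\sigma_2^-C^{-2}]=0,\qquad D_2\sigma_1^\pm C^2=\sigma_1^\pm D_2.
\end{equation}
In the next two lemmas all block matrices are truncated to $M_{\leq d}$.

\begin{lem}\label{L:two}
The operators $D^{jj}$ commute with each other, and $\Lambda=(N^-)^{-1}D_1D_2N^+$. Here $N^+$ is unipotent and polynomial in $\zeta_1,\zeta_2$, $N^-$ is unipotent and polynomial in $\zeta_1^{-1},\zeta_2^{-1}$, and $rN^\pm=(N^\pm)'r$. Moreover:
\begin{enumerate}
\item $N^+|_{\zeta_1=0}=J_0U_2^+J_0^{-1}$ and $N^-|_{\zeta_2=\infty}=J_0U_1^-J_0^{-1}$;
\item $H^+=N^+J^+(U_2^+)^{-1}$ is a power series in $\zeta_2^{-1}$, with value $J_0D_2^{-1}U_1^+D_2$ at $\zeta_2=\infty$;
\item $H^-=N^-J^-(U_1^-)^{-1}$ is a power series in $\zeta_1$, with value $J_0D_1U_2^-D_1^{-1}$ at $\zeta_1=0$.
\end{enumerate}
\end{lem}
\textbf{Proof:} for $b\leq d$ and any $e\geq0$, the block $(L(U^+)^{-1})[e,b]$ is defined. It vanishes for $e<b$ and equals $D[b,b]$ for $e=b$. Hence
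$$\Lambda J^+(U_2^+)^{-1}=J^-L_1\cdot L_2(U_2^+)^{-1}$$
is a power series in $\zeta_2^{-1}$. Its value at $\zeta_2=\infty$ is
$$J_0L_1D_2=(J_0U_1^-J_0^{-1})^{-1}\cdot D_1D_2J_0\cdot D_2^{-1}U_1^+D_2.$$
The pivots of this value in degrees $<d$ are invertible, so the Gauss decomposition extends to the whole power series. We obtain a decomposition $\Lambda=(N^-)^{-1}\Delta N^+$ in which $N^-$ and $\Delta$ are power series in $\zeta_2^{-1}$. We also obtain $\Delta=D_1D_2+O(x)$, statement 2, and the second half of statement 1.

In the same way, $U_1^-(J^-)^{-1}\Lambda=U_1^-L_1\cdot L_2(J^+)^{-1}$ is a power series in $\zeta_1$. Its value at $\zeta_1=0$ is
$$D_1L_2J_0^{-1}=(D_1U_2^-D_1^{-1})^{-1}\cdot J_0^{-1}D_1D_2\cdot J_0U_2^+J_0^{-1}.$$
This shows that $N^+$ is a power series in $\zeta_1$, and gives statement 3 and the rest of statement 1.

Call a Laurent polynomial $X$ \emph{symmetric} if $X'=rXr^{-1}$. Since $r^{\pm1}$ are regular at $x=0$, a symmetric $X$ without negative powers of $\zeta_1$ has no negative powers of $\zeta_2$. Likewise, a symmetric $X$ without positive powers of $\zeta_2$ has no positive powers of $\zeta_1$.

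By (a) and (b), the blocks of $\Lambda$ are symmetric. Suppose that $\Delta$ is constant and symmetric in degrees $<e$, where $e\leq d$. Then $\Delta[e,e]$ is a sum of products of blocks of $\Lambda$ and inverses of earlier pivots, so it is a symmetric Laurent polynomial. It has degree zero and no negative powers of $\zeta_1$, hence it is constant. By induction $\Delta=D_1D_2$, and its symmetry at $x=0$ reads $D_1D_2=D_2D_1$. The elimination formulas now show that all blocks of $N^\pm$ are symmetric Laurent polynomials. By the previous paragraph they are polynomials in the stated variables. $\square$

\paragraph{}The following application of Liouville's theorem is the main step. Put
$$\ell^\pm=U^\pm\sigma^\pm(U^\pm)^{-1}(\sigma^\pm)^{-1},\qquad E^\pm=N^\pm\sigma_1^\pm C^{\pm1}\big((N^\pm)'\big)^{-1}.$$

\begin{lem}\label{L:Liouville}
The operators $E^\pm$ do not depend on $\zeta_2$. They are given by
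\begin{equation}\label{E:E}
E^+=r_0J_0'\,\ell_1^+\sigma_1^+\,(J_0')^{-1},\qquad E^-=J_0\,\ell_1^-\sigma_1^-\,J_0^{-1}r_0^{-1}.
\end{equation}
Furthermore, $D_2CJ_0^{-2}$ commutes with $\ell_1^+$ and with $\ell_1^-$.
\end{lem}
\textbf{Proof:} by (\ref{E:SU}), (\ref{E:J}) and $rN^\pm=(N^\pm)'r$,
$$E^+=H^+\sigma_1^+C^2(H^+)^{-1}\hat r^{-1},\qquad (E^-)'=\hat rH^-\sigma_2^-C^{-2}(H^-)^{-1}.$$
So by Lemma \ref{L:two}, $E^+$ is a power series in $\zeta_2^{-1}$ and $E^-$ is a power series in $\zeta_2$. By definition, however, $E^\pm$ is a polynomial in $\zeta_2^{\pm1}$. Hence $E^\pm$ is independent of $\zeta_2$.

We evaluate $E^\pm$ at both ends. By (\ref{E:J0}),
$$r_0J_0'=CJ_0^{-1},\qquad\sigma_1(J_0')^{-1}=J_0\sigma_1,\qquad \sigma_1J_0^{-1}r_0^{-1}=J_0^{-1}C^{-1}\sigma_1.$$
At $\zeta_2=0$ we have $(N^+)'=J_0'U_1^+(J_0')^{-1}$ and $N^+=r_0(N^+)'r_0^{-1}$. At $\zeta_2=\infty$ we have $N^-=J_0U_1^-J_0^{-1}$ and $(N^-)'=r_0N^-r_0^{-1}$. Substitution gives (\ref{E:E}), that is,
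$$E^+=CJ_0^{-1}\ell_1^+J_0\,\sigma_1^+,\qquad E^-=J_0\ell_1^-J_0^{-1}C^{-1}\sigma_1^-.$$
At the opposite ends, statements 2 and 3 of Lemma \ref{L:two} together with (\ref{E:SU}) give
$$E^+=J_0(D_2^{-1}\ell_1^+D_2)J_0^{-1}C\sigma_1^+,\qquad E^-=CJ_0^{-1}(D_2\ell_1^-D_2^{-1})J_0C^{-2}\sigma_1^-.$$
Comparing the last two displays proves the final assertion. $\square$

\begin{prop}\label{P:pivot}
All the pivots of $L$ are invertible if and only if (c) holds. This is the case for every highest weight module.
\end{prop}
\textbf{Proof:} if all pivots are invertible, (c) follows as in the proof of Proposition \ref{P:forward}. For the other assertions, suppose that $d$ is the first degree in which some $D^{jj}$ is not invertible. Being semilinear, $D^{jj}$ is then neither injective nor surjective on $M_d$. By Lemma \ref{L:Liouville}, $D^{jj}$ commutes with each matrix entry of $\ell^\pm$ up to a nonzero scalar.

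Let $W\neq0$ be the kernel of $D^{jj}$ in $M_d$. The entries of $\ell^+[a,d]$ with $a<d$ kill $W$. We claim that those of $U^+[a,d]$ do too. Use $U^+\sigma^+=\ell^+\sigma^+U^+$ and descending induction on $a$. The restriction $X$ of $U^+[a,d]$ to $\C^n\otimes W$ then satisfies $Xg=s_+^{d-a}gX$. In case (B) this forces $X=0$, since $g^n=1$. In case (F) it reads $(cw_{i'}-s_+^{d-a}w_i)X^{ii'}=0$, where $c$ is a constant equal to $1$ for $i=i'$, and again $X=0$. By (\ref{E:Gauss}), $W$ is killed by all positive modes of $L$, and $L^{jj}_{(0)}=D^{jj}=0$ on $W$. So (c) fails.

Dually, let $I=D^{jj}M_d\neq M_d$. The entries of $\ell^-[d,a]$ with $a<d$ have their images in $I$. Apply the same induction to $\sigma^-(U^-)^{-1}=(U^-)^{-1}\ell^-\sigma^-$, modulo $I$. It shows that the entries of $(U^-)^{-1}[d,a]$, and hence those of $L[d,a]$, have their images in $I$. For a highest weight module we have $d>0$, and this contradicts the following claim.\\
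\textbf{Claim:} let $v\in M_0$ span a line stable under the zero modes. The submodule generated by $v$ is spanned by the products of negative modes applied to $v$.\\
\textbf{Proof:} this is the ordering argument of \cite[\S3.2]{FI2}. Fix $a,b$, and let $S_e$ be the $\K$-span of the entries of the products $L_1[a,e']L_2[e',b]$ with $e'\leq e$ (on a fixed weight space in case (F)). Modulo $S_{e-1}$, the term of $\Lambda[a,b]$ containing $\zeta_1^{e-a}$ is $J_0L_1[a,e]L_2[e,b]J_0^{-1}$. Expanding $\Lambda=r^{-1}\Lambda'r$ at $x=\infty$ shows that this term has entries in $S_{a+b-e}$. Hence $S_e=S_{e-1}$ whenever $2e>a+b$.

Consider a word in the modes applied to $v$, passing through the degrees $0=d_0,d_1,d_2,\ldots$ By induction on $\sum d_i$, it is a combination of words for which this sequence is convex. Since $d_1\geq0$, such a sequence is first constant and then strictly increasing. This proves the claim and the proposition. $\square$

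\section{Inversion of the functors $\mathcal{H}$ and $\mathcal{F}$}

\paragraph{}Let now $(M,L)$ be an object of $\OB$ or $\OF$. By Proposition \ref{P:pivot}, the decomposition (\ref{E:Gauss}) and Lemmas \ref{L:two} and \ref{L:Liouville} hold on all of $M$. Note that $L$ is recovered from $D$ and $\ell^\pm$, by solving $U^\pm\sigma^\pm=\ell^\pm\sigma^\pm U^\pm$ recursively.

\paragraph{Weights in case (B):} Belavin's algebra has no weight grading, but the operators $D^{jj}$ provide one on its modules. Define a homomorphism
$$\delta:\h^*\to(\C^*)^n,\qquad\delta(\nu)=\big(q^{-2(\psi\nu,\omega_j)}\big)_{j=1}^n.$$
Its image consists of the tuples with product $1$. It is injective on $Q$, because $\psi$ is rational and invertible and $\gamma\notin\Q$. By Lemma \ref{L:Liouville}, the $(i,i')$ entry of $\ell^\pm$ multiplies the joint eigenvalue of $(D^{jj})_j$ by $\delta(\omega_{i'}-\omega_i)$.

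Let $\OB[\nu]$ be the full subcategory of objects on which the $D^{jj}$ are diagonalizable, with joint eigenvalues in $\delta(\nu+Q)$. On such an object, give the weight $\mu\in\nu+Q$ to the eigenspace for $\delta(\mu)$. Then $\ell^\pm$ have weight zero. Defining $D^\pm$ by (\ref{E:dict}), we get $D=(D^-)^{-1}D^+$.

\paragraph{The connection in case (F):} here the weights are given. We put $\nabla_j=q^{(\omega_j,h)}D^{jj}$, so that $D^+=D$ and $D^-=1$ in (\ref{E:dict}). The $\nabla_j$ commute by Lemma \ref{L:two}.

\paragraph{}In both cases, set
\begin{equation}\label{E:inverse}
F^\pm=D^\pm U^\pm,\qquad K^\pm=F^\pm\sigma^\pm(F^\pm)^{-1}=D^\pm\ell^\pm\sigma^\pm(D^\pm)^{-1},
\end{equation}
and define $\cL^\pm$ from $K^\pm$ by (\ref{E:dict}).

\begin{prop}\label{P:inverse}
If $M\in\OB[\nu]$, then $(M,\cL^\pm)$ is an object of $\Oq[\nu]$. If $M\in\OF$, then $(M,\cL^\pm,\nabla_j)$ is an object of $\Oq^\nabla$.
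\end{prop}
\textbf{Proof:} by construction, $\cL^\pm$ are $\K$-linear L-series of weight zero with constant terms $q^{\mp h}$. In case (F), Lemma \ref{L:Liouville} and (\ref{E:SU}) give $D_2K_1^\pm D_2^{-1}=C^{-1}K_1^\pm C^{-1}$. By the computation in Lemma \ref{L:dict}, this says that the $\nabla_j$ commute with $\cL^\pm$. So we are in the situation of \S2.1, with $L=(F^-)^{-1}F^+$, and it remains to prove (\ref{E:flat}).

Put $Y^\pm=D_1^\pm D_2^\pm N^\pm$. Lemma \ref{L:two} gives $\Lambda=(Y^-)^{-1}Y^+$ and $rY^\pm=(Y^\pm)'r$. Conjugating (\ref{E:E}) by $D_1^\pm D_2^\pm$ and using (\ref{E:W}), we get
\begin{align*}
Y^+\sigma_1^+C\big((Y^+)'\big)^{-1}&=r_0D_2^+J_0'K_1^+(D_2^+J_0')^{-1}=K_1^+C^{-1},\\
Y^-\sigma_1^-C^{-1}\big((Y^-)'\big)^{-1}&=D_2^-J_0K_1^-(D_2^-J_0)^{-1}r_0^{-1}=K_1^-C^{-1}.
\end{align*}
Thus (\ref{E:Y}) holds. Multiplying each of these identities by its primed version yields
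$$\cS^\pm=Y^\pm\sigma_1^\pm\sigma_2^\pm C^{\pm2}(Y^\pm)^{-1}.$$
Since $r$ commutes with $\sigma_1^\pm\sigma_2^\pm C^{\pm2}$, it follows that $r\cS^\pm=(\cS^\pm)'r$.

The matrices $G^+=D_1^+D_2^+H^+(D_2^+)^{-1}$ and $G^-=D_1^-D_2^-H^-(D_1^-)^{-1}$ lie in $\cP$, by statements 2 and 3 of Lemma \ref{L:two}. So (\ref{E:Z}) applies, and $\Lambda=(Y^-)^{-1}Y^+$ forces $Z^+=Z^-$. Writing $Z$ for this series, we have
$$\cA=Z\sigma_1^+Z^{-1},\qquad\cB=Z\sigma_2^-Z^{-1}.$$
These operators commute because $\sigma_1^+$ and $\sigma_2^-$ do. $\square$

\paragraph{Remark:} recovering a difference equation from its connection matrix by factorization goes back to Birkhoff \cite{Bi}. Gautam and Toledano Laredo \cite{GTL} apply this idea to abelian difference equations, in order to classify the finite-dimensional irreducible modules over dynamical elliptic quantum groups; see also \cite{EM}. In our setting $L$ has no periodicity, and the factorization exists because the grading is bounded on one side.

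\section{Equivalence of categories}

\paragraph{}We can now describe both elliptic categories.

\begin{theo}\label{T:B}
For every $\nu\in\h^*$, the functor $\mathcal{H}:\Oq[\nu]\to\OB[\nu]$ is an isomorphism of categories. Every object of $\OB$ on which the $D^{jj}$ are diagonalizable is a direct sum of modules, each of which lies in some $\OB[\nu]$ after $L$ is multiplied by a scalar. Every highest weight module of highest weight $\delta(\nu)$ is the image of a unique highest weight module of weight $\nu$ in $\Oq$.
\end{theo}

\begin{theo}\label{T:F}
The functor $\mathcal{F}:\Oq^\nabla\to\OF$ is an isomorphism of categories.
\end{theo}
\textbf{Proof of Theorems \ref{T:B} and \ref{T:F}:} the constructions (\ref{E:L}) and (\ref{E:inverse}) are inverse to each other, by the uniqueness in Lemma \ref{L:diff} and the uniqueness of the Gauss decomposition. The blocks of $D$ and $U^\pm$ are obtained from those of $L$ by sums, products and inversion of pivots. So a morphism of elliptic modules commutes with $D$ and $U^\pm$. It therefore commutes with $h$ and $\cL^\pm$, and with the $\nabla_j$ in case (F). This gives both isomorphisms. For the same reason, corresponding objects have the same graded submodules.

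In case (B), take the sum of the joint eigenspaces of the $D^{jj}$ over one coset of $\delta(Q)$ in $(\C^*)^n$. It is stable under $D$ and $\ell^\pm$, hence under $L$. Every coset is a scalar multiple of some $\delta(\nu+Q)$, which gives the direct sum decomposition. For a highest weight module, one of these submodules contains the generator and so is the whole module. $\square$

\paragraph{Remark:} diagonalizability is not essential in Theorem \ref{T:B}. By Lemma \ref{L:Liouville}, the unipotent parts of the $D^{jj}$ commute with $\ell^\pm$. Their logarithms define a nilpotent part for $h$ and a nilpotent endomorphism of $M$. If $\h$ is allowed to act non-semisimply in $\Oq$, the same proof shows that every object of $\OB$ is in the image of $\mathcal{H}$, after $L$ is multiplied by an automorphism of the module.

\begin{cor}
Up to an isomorphism preserving the underlying graded spaces, $\OB[\nu]$ depends only on $n,\gamma,l,f$ and $\nu$. In particular, the characters of simple modules, the multiplicities in highest weight modules and the extension groups are the same for every elliptic modulus and every $k$.
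\end{cor}

\paragraph{}To name the simple modules, suppose that $|q|<1$ and take the normalization of the universal R-matrix,
$$f(X)=\frac{(q^2X;q^{2n})_\infty(q^{2n-2}X;q^{2n})_\infty}{(X;q^{2n})_\infty(q^{2n}X;q^{2n})_\infty}.$$
By \cite{RS} and \cite{FR}, the universal R-matrix makes each highest weight module of level $l$ over the Drinfeld--Jimbo algebra $U_q(\widehat{\mathfrak{sl}}_n)$, with its principal grading, into an object of $\Oq$. The coefficients of $\zeta^{\pm1}$ in $\cL^\pm$ are the Chevalley generators up to invertible Cartan factors, so simple modules remain simple.

\begin{cor}
With this normalization, there is a unique simple highest weight module of highest weight $\delta(\nu)$ in $\OB$. It is the image under $\mathcal{H}$ of the simple $U_q(\widehat{\mathfrak{sl}}_n)$-module whose highest weight has Dynkin labels $(\nu,\omega_i-\omega_{i+1})+l/n$, $i\in\Z/n\Z$.
\end{cor}
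\textbf{Proof:} the image is simple by Theorem \ref{T:B}. If $v,v'$ generate two such modules, then by the Claim in Section 3 the submodule generated by $(v,v')$ is one-dimensional in degree zero. Hence it is the graph of an isomorphism. $\square$

\paragraph{}For instance, if the labels are nonnegative integers and $q$ is transcendental, then by \cite{Lu} this module has the principally specialized Weyl--Kac character, whatever the elliptic modulus.

We come to the link between the two elliptic algebras. As in \cite{ES1}, let $\gamma$ be real and irrational; $f$ is again arbitrary. Let $\OF^0[\nu]$ be the full subcategory of $\OF$ whose objects have weights in $\nu+Q$ and are spanned over $\K$ by vectors $v$ with $D^{jj}v=q^{-(\omega_j,h)}v$ for all $j$. By a \emph{difference line} we mean a one-dimensional $\K$-space with commuting semilinear bijections $\nabla_j$ as in Section 2. The trivial one is $\K$ with the shift operators.

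\begin{theo}\label{T:link}
The functor $M\mapsto\mathcal{F}(\K\otimes_\C\mathcal{H}^{-1}M)$ is an equivalence $\OB[\nu]\to\OF^0[\nu]$ which preserves graded dimensions. Every highest weight module in $\OF$ whose generator has weight $\nu$ is isomorphic to $\mathcal{F}(E\otimes_\C\mathcal{H}^{-1}M)$, where $E$ is a difference line and $M\in\OB[\nu]$ is a highest weight module of highest weight $\delta(\nu)$. Both $E$ and $M$ are unique up to isomorphism.
\end{theo}
\textbf{Proof:} for $N\in\Oq^\nabla$, let $N^\nabla$ be the space of vectors fixed by all the $\nabla_j$. The vectors $2n\omega_i$ and $\gamma\omega_i$ generate a dense subgroup of the real form of $\h^*$, so $\K^\nabla=\C$. It follows that $\K\otimes_\C N^\nabla\to N$ is injective. Indeed, take a shortest $\K$-linear relation among fixed vectors, with one coefficient equal to $1$. Applying $\nabla_j-1$ shows that all its coefficients are constant.

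Hence $N^\nabla$ is an object of $\Oq$, and $N\mapsto N^\nabla$ is quasi-inverse to $\K\otimes_\C-$ on the objects spanned by fixed vectors. Under Theorem \ref{T:F}, the objects of this kind with weights in $\nu+Q$ are exactly those of $\OF^0[\nu]$. The first assertion now follows from Theorem \ref{T:B}.

Let $\mathcal{F}(N)$ be a highest weight module. Then $E=N_0$ is a difference line, and $E^*\otimes_\K N$ is generated by a fixed vector. The $\K$-span of the fixed vectors is a subobject, so it is all of $E^*\otimes_\K N$. Thus $N\simeq E\otimes_\C(E^*\otimes_\K N)^\nabla$, and this formula determines both factors. $\square$

\paragraph{}If $\gamma$ is not real, the field $\K^\nabla$ is larger than $\C$. Conditions (a)--(c), with (b) in the form $r\Lambda=\Lambda'r$, and the construction of the isomorphism $\Oq[\nu]\to\OB[\nu]$ make sense over any extension of $\C$. So Theorem \ref{T:link} remains true if Belavin's modules are taken over $\K^\nabla$.

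\paragraph{Remark:} it is expected in \cite[\S1.3]{JKOS} that the representation theory of $U_q(\widehat{\mathfrak{sl}}_n)$ carries over to its elliptic twists for generic values of the parameters. Theorems \ref{T:B} and \ref{T:F} show that, for highest weight modules, there are no exceptional moduli. They also show that the exchange relations have no nondegenerate solutions beyond those described above. Later work on these relations, such as \cite{Ko} and \cite{BJK}, compares them with current algebras and quantum vertex algebras over rings of formal series. We have not considered roots of unity, highest weights with some $\chi_j=0$, or tensor structures.

{\small
\begin{thebibliography}{JKOS}
\bibitem[BJK]{BJK} L. Bagnoli, N. Jing, S. Ko\v{z}i\'c, \emph{Associating modules for the $h$-Yangian and quantum elliptic algebra in type $A$ with $h$-adic quantum vertex algebras}, arXiv:2601.00371.
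\bibitem[Be]{Bel} A. Belavin, \emph{Dynamical symmetry of integrable quantum systems}, Nucl. Phys. B \textbf{180} (1981), 189--200.
\bibitem[Bi]{Bi} G. D. Birkhoff, \emph{The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations}, Proc. Amer. Acad. Arts Sci. \textbf{49} (1913), 521--568.
\bibitem[DF]{DF} J. Ding, I. Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$}, Comm. Math. Phys. \textbf{156} (1993), 277--300.
\bibitem[EM]{EM} P. Etingof, A. Moura, \emph{On the quantum Kazhdan--Lusztig functor}, math/0203003.
\bibitem[ES1]{ES1} P. Etingof, O. Schiffmann, \emph{A link between two elliptic quantum groups}, math/9801108.
\bibitem[ES2]{ES2} P. Etingof, O. Schiffmann, \emph{On highest weight modules over elliptic quantum groups}, math/9809161.
\bibitem[F]{F} G. Felder, \emph{Elliptic quantum groups}, hep-th/9412207.
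\bibitem[FI1]{FI1} O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa, H. Yan, \emph{An elliptic quantum algebra for $\widehat{sl}_2$}, hep-th/9403094.
\bibitem[FI2]{FI2} O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa, H. Yan, \emph{Notes on highest weight modules of the elliptic algebra $\mathcal{A}_{q,p}(\widehat{sl}_2)$}, hep-th/9405058.
\bibitem[FR]{FR} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.
\bibitem[Fr]{Fr} C. Fr\o nsdal, \emph{Quasi-Hopf deformations of quantum groups}, Lett. Math. Phys. \textbf{40} (1997), 117--134.
\bibitem[GTL]{GTL} S. Gautam, V. Toledano Laredo, \emph{Elliptic quantum groups and their finite-dimensional representations}, arXiv:1707.06469.
\bibitem[JKOS]{JKOS} M. Jimbo, H. Konno, S. Odake, J. Shiraishi, \emph{Quasi-Hopf twistors for elliptic quantum groups}, Transform. Groups \textbf{4} (1999), 303--327; q-alg/9712029.
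\bibitem[Ko]{Ko} H. Konno, \emph{Elliptic quantum groups $U_{q,p}(\widehat{\mathfrak{gl}}_N)$ and $E_{q,p}(\widehat{\mathfrak{gl}}_N)$}, arXiv:1603.04129.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Quantum deformations of certain simple modules over enveloping algebras}, Adv. Math. \textbf{70} (1988), 237--249.
\bibitem[RS]{RS} N. Reshetikhin, M. Semenov-Tian-Shansky, \emph{Central extensions of quantum current groups}, Lett. Math. Phys. \textbf{19} (1990), 133--142.
\end{thebibliography}}
\end{document}
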